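# The numerical index of a JB\*-triple is 1 or 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-commutative JB\*-triple has numerical index exactly $1/2$. This replaces the estimates of Cabezas and Peralta by an exact value and solves both of their problems on the numerical index. More generally, we find the optimal bounds for the polynomial numerical index of every order $k$ of a non-commutative JB\*-triple. In particular, this index equals $k^{k/2}/(k+1)^{(k+1)/2}$ for complex Hilbert spaces of dimension at least two. We also determine it for every Cartan factor, either exactly or up to absolute constants.

## 1. Introduction

All Banach spaces are complex and non-zero. We write $B_X$ for the closed unit ball of $X$, $\mathbb T$ for the unit circle, and
$$\Pi(X)=\{(x,\varphi)\in X\times X^*:\ \|x\|=\|\varphi\|=\varphi(x)=1\}.$$
For a continuous polynomial $F:X\to X$, put
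$$\|F\|=\sup_{x\in B_X}\|F(x)\|,\qquad v(F)=\sup_{(x,\varphi)\in\Pi(X)}|\varphi(F(x))|.$$
The *polynomial numerical index of order $k$*, introduced in [6], is
$$n^{(k)}(X)=\inf\{v(F): F \text{ is $k$-homogeneous},\ \|F\|=1\}.$$
The usual numerical index is $n(X)=n^{(1)}(X)$.

### Previously known results

Huruya [14] proved that a C\*-algebra has numerical index $1$ if it is commutative and $1/2$ otherwise. Iochum, Loupias and Rodríguez-Palacios [15] proved the corresponding result for JB\*-algebras. The lower bounds in these theorems rely on unitaries, which need not exist even in the bidual of a JB\*-triple.

To our knowledge, the best results for JB\*-triples are those of Cabezas and Peralta [5, Lemma 3.1, Theorems 3.6 and 3.12]:

* **(CP1)** If $E$ is commutative, then $n(E)=1$.
* **(CP2)** If $E$ is a non-commutative JBW\*-triple, or if the atomic part of $E^{**}$ contains a Cartan factor of rank at least two, then $\exp(-1)\le n(E)\le 1/2$.

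The bound $\exp(-1)$ holds in every complex Banach space. They ask whether $n(E)\le1/2$ for the remaining non-commutative triples [5, Problem 3.13], and whether $n(E)\ge1/2$ for every JB\*-triple [5, Problem 3.15].

For $k\ge2$, Harris's inequality gives $n^{(k)}(X)\ge k^{k/(1-k)}\sim1/k$ for every $X$; see [12, 6]. Kadets, Martín and Payá [17] ask for the polynomial numerical indices of complex Hilbert spaces.

### New results

**Theorem A.** *For every JB\*-triple $E$,*
$$n(E)=n(E^*)=\begin{cases}1&\text{if $E$ is commutative,}\\ 1/2&\text{otherwise.}\end{cases}$$

This solves both problems of [5]. It also settles, for all JB\*-triples, Martín's question [22] of whether $n(E)=1$ implies $n(E^*)=1$. The theorem applies to rectangular matrices with the operator norm, to ternary rings of operators and to Hilbert C\*-modules [16]. Since $n(M_*)=n(M)$ for a JBW\*-triple $M$ [23], it also gives the numerical index of every JBW\*-triple predual.

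For $\alpha>0$, put
$$c_\alpha=\max_{0\le r\le1}r^\alpha\sqrt{1-r^2}=\frac{\alpha^{\alpha/2}}{(\alpha+1)^{(\alpha+1)/2}}\ \ge\ \frac1{\sqrt{3(\alpha+1)}}.\tag{1}$$
These constants decrease with $\alpha$, and $c_1=1/2$. Theorem A follows from the case $k=1$ of the next result.

**Theorem B.** *Let $E$ be a non-commutative JB\*-triple and let $k\ge1$. Then*
$$c_k\le n^{(k)}(E)\le\tfrac12 .$$
*Both bounds are attained for every $k$:*

1. *If every Cartan factor in the atomic part of $E^{**}$ has rank one, then $n^{(k)}(E)=c_k$. In particular, $n^{(k)}(H)=c_k$ for every Hilbert space $H$ with $\dim H\ge2$.*
2. *If $E$ is a JB\*-algebra, for example a non-commutative C\*-algebra, then $n^{(k)}(E)=1/2$.*

Part 1 answers the Hilbert space question of [17]. For Hilbert spaces, the new part is the lower bound. The upper bound comes from the familiar polynomial $(z_1,z_2)\mapsto(z_2^k,0)$, which also underlies the sharp single-coefficient estimate of Bracci and Roth [3, §8].

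In higher degrees the index carries more information than commutativity.

**Theorem C.** *Let $C$ be a Cartan factor with $\dim C>1$, and let $k\ge2$.*

1. *If $C$ has a unitary tripotent or has infinite rank, then $n^{(k)}(C)=1/2$.*
2. *If $C$ has finite rank $m$ and no unitary tripotent, then $n^{(k)}(C)<1/2$ and*
$$\frac1{11}\sqrt{\frac m{k+m}}\le n^{(k)}(C)\le9\sqrt{\frac m{k+m}}.$$

The main step is the lower bound in Section 4. We integrate along an analytic disc that carries a holomorphic family of supporting functionals, in the spirit of Lempert's stationary discs [20]. The sharp constant comes from choosing both the centre and the direction of the disc to match a given extreme functional.

## 2. Preliminaries

### Numerical radius

We use the following facts.

**(N1)** $n(X^*)\le n(X)$ [2], and $n^{(k+1)}(X)\le n^{(k)}(X)$ [6].

**(N2)** The Aron–Berner extension $\widehat F:X^{**}\to X^{**}$ of a $k$-homogeneous polynomial $F$ is $k$-homogeneous and satisfies $v(\widehat F)=v(F)$ [6]. This follows from Harris's formula [12]
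$$v(F)=\sup_{\zeta\in\mathbb T}\ \lim_{\theta\downarrow0}\frac{\|I+\theta\zeta F\|-1}{\theta}$$
and the Davie–Gamelin theorem [8] that the extension preserves the supremum norm on the ball. For $k=1$ it is the classical identity $v(T^{**})=v(T)$.

**(N3)** If $R$ is a contractive projection of $X$ onto $Y$, then $v(R\circ F|_Y)\le v(F)$. Indeed, $(y,\varphi\circ R)\in\Pi(X)$ whenever $(y,\varphi)\in\Pi(Y)$.

**(N4)** The numerical range of a hermitian operator is contained in the convex hull of its spectrum [2].

### JB\*-triples

General references are [7, 18]. We write
$$L(a,b)x=\{a,b,x\},\qquad Q(a)x=\{a,x,a\},\qquad B(a,b)=I-2L(a,b)+Q(a)Q(b).$$
Each $L(a,a)$ is hermitian, and $\|\{a,b,x\}\|\le\|a\|\|b\|\|x\|$ [11]. The Jordan identity reads
$$[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}).\tag{2}$$
The triple is *commutative* if all the operators $L(a,b)$ commute.

A tripotent $e=\{e,e,e\}$ has contractive Peirce projections $P_j(e)$ onto the Peirce spaces $E_j(e)$, $j=0,1,2$. They satisfy
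$$L(e,e)=P_2(e)+\tfrac12P_1(e),\qquad Q(e)^2=P_2(e),\qquad \{E_i(e),E_j(e),E_l(e)\}\subseteq E_{i-j+l}(e),$$
where Peirce spaces with other indices are zero. The space $E_2(e)$ is a JB\*-algebra with unit $e$. The tripotent is *complete* if $E_0(e)=0$, and *unitary* if $E_2(e)=E$.

We need four standard results.

**(J1)** The extreme points of $B_E$, its complex extreme points, and the complete tripotents of $E$ coincide [19, Proposition 3.5], [4].

**(J2)** The bidual $E^{**}$ is a JBW\*-triple containing $E$ as a subtriple [9], and it is commutative exactly when $E$ is. For each extreme point $\psi$ of $B_{E^*}$ there is a non-zero tripotent $u\in E^{**}$ such that $P_2(u)x=\psi(x)u$ for all $x\in E^{**}$ [10, Proposition 4]. Consequently,
$$(u,\psi)\in\Pi(E^{**}),\qquad Q(u)x=\overline{\psi(x)}\,u\quad(x\in E^{**}).\tag{3}$$

**(J3)** The atomic part of $E^{**}$ is an $\ell_\infty$-sum of Cartan factors $C_i$. The natural map $x\mapsto(x_i)$ from $E$ into this sum is an isometric triple homomorphism with weak\*-dense range [11]. A Cartan factor of rank one is a Hilbert space with the product
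$$\{x,y,z\}=\tfrac12\big(\langle x,y\rangle z+\langle z,y\rangle x\big).\tag{4}$$

**(J4)** For $\|a\|<1$, the operator $B(a,a)$ has spectrum in $(0,\infty)$. The Möbius map
$$g_a(z)=a+B(a,a)^{1/2}(I+L(z,a))^{-1}z$$
is a biholomorphic automorphism of the open unit ball. Its inverse is $g_{-a}$, and $g_a'(z)=B(a,a)^{1/2}B(z,-a)^{-1}$ [18].

The formula for $g_a$ defines a holomorphic map on $\{z:\|z\|\|a\|<1\}$, a neighbourhood of $B_E$. By continuity, $g_a$ and $g_{-a}$ are mutually inverse bijections of $B_E$. They preserve the unit sphere, and
$$g_{-a}'(g_a(z))=B(z,-a)B(a,a)^{-1/2}\qquad(z\in B_E).\tag{5}$$

## 3. Reduction to complete tripotents

The following maximum principle is standard. Its idea goes back to Harris's proof of the Russo–Dye theorem [13].

**Lemma 1.** *Let $M$ be a JB\*-triple with a complete tripotent, and let $f$ be a continuous polynomial from $M$ to a Banach space. The supremum of $\|f(x)\|$ over $B_M$ equals its supremum over the complete tripotents. If $M$ has a unitary tripotent, it equals the supremum over the unitary tripotents.*

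*Proof.* Let $e$ be a complete tripotent and let $\|a\|<1$. We first show that $g_a(e)$ is a complete tripotent. Suppose that $g_a(e)+\zeta y\in B_M$ for all $|\zeta|\le1$. The map $h(\zeta)=g_{-a}(g_a(e)+\zeta y)$ takes $\mathbb T$ into $B_M$, and its mean over $\mathbb T$ is $h(0)=e$. Since $e$ is extreme, the mean of $h$ over every arc is $e$. Hence $h$ is constant on $\mathbb T$, and $y=0$. So $g_a(e)$ is a complex extreme point, and (J1) applies.

If $e$ is unitary, then $\theta\mapsto P_2(g_{\theta a}(e))$, $0\le\theta\le1$, is a norm-continuous path of projections starting at $I$. Such a path is constant, so $g_a(e)$ is unitary.

Finally, the maximum principle gives $\|f(a)\|\le\max_{\zeta\in\mathbb T}\|f(g_a(\zeta e))\|$. Apply the preceding observations to the tripotents $\zeta e$. ∎

**Lemma 2.** *If $F:M\to M$ is a continuous polynomial on a JB\*-triple and $e$ is a non-zero tripotent, then $\|P_2(e)F(e)\|\le2v(F)$. Consequently, $n^{(k)}(E)\ge1/2$ for every JB\*-algebra $E$ and every $k$.*

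*Proof.* For each state $\omega$ of $M_2(e)$, we have $(e,\omega\circ P_2(e))\in\Pi(M)$. States norm the self-adjoint elements. Hence the real and imaginary parts of $P_2(e)F(e)$ both have norm at most $v(F)$.

If $E$ is a JB\*-algebra, then $E^{**}$ is a unital JB\*-algebra. Apply the first assertion to $\widehat F$ at every unitary tripotent of $E^{**}$, and use Lemma 1 and (N2). ∎

## 4. The sharp lower bound

**Proposition 3.** *Let $M$ be a JB\*-triple and $F:M\to M$ a continuous polynomial. Let $\|a\|<1$ and $S=B(a,a)^{1/2}$. Then, for every $(w,\varphi)\in\Pi(M)$,*
$$|\varphi(S^{-1}F(a))|\le v(F)\big(1+2\varphi\{w,a,S^{-1}a\}\big).\tag{6}$$

*Proof.* For $\zeta$ in a neighbourhood of the closed unit disc, define
$$x_\zeta=g_a(\zeta w),\qquad \chi_\zeta=\varphi\circ B(\zeta w,-a)\circ S^{-1}.$$
Both depend holomorphically on $\zeta$, since
$$B(\zeta w,-a)=I+2\zeta L(w,a)+\zeta^2Q(w)Q(a).\tag{7}$$

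Fix $\zeta\in\mathbb T$. Then $\|x_\zeta\|=1$. For $y\in B_M$, the function
$$\theta\longmapsto\operatorname{Re}\Big[\bar\zeta\,\varphi\big(g_{-a}(x_\zeta+\theta(y-x_\zeta))\big)\Big],\qquad0\le\theta\le1,$$
is at most $1$ and equals $1$ at $\theta=0$. Its derivative at $0$ is therefore non-positive. By (5), this says that
$$\operatorname{Re}\,\bar\zeta\chi_\zeta(y)\le\operatorname{Re}\,\bar\zeta\chi_\zeta(x_\zeta).$$
Taking the supremum over $y\in B_M$ gives $\|\chi_\zeta\|=\bar\zeta\chi_\zeta(x_\zeta)$. Thus either $\chi_\zeta=0$ or $(x_\zeta,\bar\zeta\chi_\zeta/\|\chi_\zeta\|)\in\Pi(M)$. In both cases,
$$|\chi_\zeta(F(x_\zeta))|\le v(F)\,\bar\zeta\chi_\zeta(x_\zeta)\qquad(\zeta\in\mathbb T).\tag{8}$$

We now average (8) over $\mathbb T$. The holomorphic function $\chi_\zeta(F(x_\zeta))$ has mean $\chi_0(F(x_0))=\varphi(S^{-1}F(a))$.

The mean of $\bar\zeta\chi_\zeta(x_\zeta)$ is the coefficient of $\zeta$ in the Taylor series of $\chi_\zeta(x_\zeta)$. Since $S^{-1}x_\zeta=S^{-1}a+\zeta w+O(\zeta^2)$, formula (7) shows that this coefficient is
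$$\varphi(w)+2\varphi\{w,a,S^{-1}a\}.$$
In particular this number is real and non-negative, and (6) follows. ∎

We apply this with $a$ a multiple of a complete tripotent, choosing $\varphi$ so that $\varphi\circ S^{-1}$ is a multiple of a prescribed extreme functional.

**Proposition 4.** *Let $E$ be a JB\*-triple, $M=E^{**}$, and let $F:M\to M$ be a continuous $k$-homogeneous polynomial. For every complete tripotent $e\in M$ and every extreme point $\psi$ of $B_{E^*}$,*
$$c_k\,|\psi(F(e))|\le v(F).$$

*Proof.* Let $u$ be as in (3). Write $P_j=P_j(e)$, so that $P_0=0$, and put $t=\psi(P_2u)$. Then $\psi(P_1u)=1-t$ and $\psi(L(e,e)u)=(1+t)/2$. The hermitian operator $L(e,e)$ has spectrum in $\{1/2,1\}$, so (N4) gives $0\le t\le1$.

*Step 1: the direction of the disc.* Fix $0<s<1$, and put $a=\sqrt s\,e$ and $\lambda=\sqrt{1-s}$. Then $B(a,a)=(1-s)^2P_2+(1-s)P_1$, so
$$S=B(a,a)^{1/2}=\lambda^2P_2+\lambda P_1 .$$
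For $x\in M_i(e)$, $y\in M_j(e)$ and $z\in M_l(e)$, the Peirce rules give
$$\{Sx,y,Sz\}=\lambda^{i+l}\{x,y,z\}=S\{x,Sy,z\}.$$
Hence $Q(Sx)=SQ(x)S$ for all $x\in M$. Define $N>0$ by
$$N^2=\psi(S^2u)=(1-s)^2t+(1-s)(1-t)=(1-s)(1-st),$$
and set
$$w=N^{-1}Su,\qquad\varphi=N^{-1}\psi\circ S.$$
Then $\varphi(w)=1$, and (3) gives
$$Q(w)x=N^{-2}SQ(u)Sx=\overline{\varphi(x)}\,w\qquad(x\in M).$$
Taking $x=w$ shows that $w$ is a non-zero tripotent, so $\|w\|=1$. It follows that $|\varphi(x)|=\|Q(w)x\|\le\|x\|$. Thus $(w,\varphi)\in\Pi(M)$.

*Step 2: evaluation of (6).* The left side of (6) is $N^{-1}s^{k/2}|\psi(F(e))|$. Since $S^{-1}a=a/(1-s)$, we have $\{w,a,S^{-1}a\}=\frac s{1-s}L(e,e)w$. Therefore
$$\begin{aligned}1+2\varphi\{w,a,S^{-1}a\}&=1+\frac{s}{(1-s)N^2}\,\psi\big(S(2P_2+P_1)Su\big)\\&=\frac{(1-s)(1-st)+2s(1-s)t+s(1-t)}{N^2}=\frac{1-s^2t}{N^2}.\end{aligned}$$
We obtain
$$s^{k/2}\,|\psi(F(e))|\le v(F)\,\frac{1-s^2t}{\sqrt{(1-s)(1-st)}}\qquad(0<s<1).\tag{9}$$

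*Step 3: the centre of the disc.* If $t=1$, the fraction in (9) is $1+s$. Letting $s\to1$ gives $|\psi(F(e))|\le2v(F)\le v(F)/c_k$.

If $t<1$, the intermediate value theorem gives $s\in(0,1)$ such that
$$s(1-st)=k(1-s).$$
Then $s\ge k(1-s)$, so $s\ge k/(k+1)$. Moreover,
$$1-s^2t=(1-s)+s(1-st)=(k+1)(1-s),\qquad(1-s)(1-st)=\frac{k(1-s)^2}s .$$
Substituting in (9), we find
$$|\psi(F(e))|\le v(F)\,\frac{k+1}{\sqrt k}\,s^{-(k-1)/2}\le v(F)\,\frac{k+1}{\sqrt k}\Big(\frac{k+1}k\Big)^{(k-1)/2}=\frac{v(F)}{c_k}.\qquad∎$$

**Corollary 5.** *Every JB\*-triple $E$ satisfies $n^{(k)}(E)\ge c_k$. In particular, $\|T\|\le2v(T)$ for every bounded linear operator $T$ on $E$.*

*Proof.* Let $F:E\to E$ be a continuous $k$-homogeneous polynomial, and let $\psi$ be an extreme point of $B_{E^*}$. By the Krein–Milman theorem and (J1), $E^{**}$ has complete tripotents. Apply Lemma 1 to $\psi\circ\widehat F$, and then use Proposition 4 and (N2). This gives
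$$|\psi(F(x))|\le v(\widehat F)/c_k=v(F)/c_k\qquad(x\in B_E).$$
The extreme points of $B_{E^*}$ norm $E$, so $\|F\|\le v(F)/c_k$. ∎

## 5. The upper bound, and proofs of Theorems A and B

We now treat the case not covered by (CP2).

**Proposition 6.** *Let $E$ be a non-commutative JB\*-triple for which all the factors $C_i$ in (J3) have rank one. Then $n^{(k)}(E)\le c_k$ for every $k\ge1$.*

*Proof.* Each $C_i$ is a Hilbert space with the product (4). Since $E$ is not commutative, some $C_{i_0}$ has dimension at least two. By weak\*-density, there are $a,y\in E$ such that $a_{i_0}$ and $y_{i_0}$ are linearly independent. Define
$$b=\{\{a,a,a\},a,y\}-Q(a)^2y\in E.$$
By (4), its coordinates are
$$b_i=\tfrac12\|a_i\|^2\big(\|a_i\|^2y_i-\langle y_i,a_i\rangle a_i\big).$$
Thus $\langle b_i,a_i\rangle=0$ for every $i$, and $b_{i_0}\ne0$. Put $\mu=\sup_i\|a_i\|^k\|b_i\|>0$.

Consider the continuous $k$-homogeneous polynomial
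$$F:E\to E,\qquad F(x)=(2L(x,a))^kb.$$
By (4) and the orthogonality just noted, $F(x)_i=\langle x_i,a_i\rangle^kb_i$.

The $n$-th iterated cube root of $a$ belongs to $E$ and has norm $\|a\|^{3^{-n}}$. Its $i$-th coordinate is $\|a_i\|^{3^{-n}-1}a_i$ whenever $a_i\ne0$. Evaluating $F$ at these elements and letting $n\to\infty$ gives $\|F\|\ge\|a_i\|^k\|b_i\|$ for every $i$. Hence $\|F\|\ge\mu$.

Let $(x,\varphi)\in\Pi(E)$. Bessel's inequality and (1) give
$$|\langle F(x)_i,x_i\rangle|=|\langle x_i,a_i\rangle|^k\,|\langle b_i,x_i\rangle|\le c_k\mu .$$
Choose $\zeta\in\mathbb T$ with $\zeta\varphi(F(x))=|\varphi(F(x))|$. For $\theta>0$,
$$\big(1+\theta|\varphi(F(x))|\big)^2\le\|x+\theta\zeta F(x)\|^2=\sup_i\|x_i+\theta\zeta F(x)_i\|^2\le1+2\theta c_k\mu+\theta^2\mu^2 .$$
Subtract $1$, divide by $2\theta$, and let $\theta\to0$. This gives $v(F)\le c_k\mu\le c_k\|F\|$. ∎

**Proof of Theorem B.** The lower bound is Corollary 5. If some $C_i$ has rank at least two, then $n^{(k)}(E)\le n(E)\le1/2$ by (N1) and (CP2). Otherwise, Proposition 6 and Corollary 5 give $n^{(k)}(E)=c_k\le1/2$. This proves the upper bound and part 1. Part 2 follows from the upper bound and Lemma 2. ∎

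**Proof of Theorem A.** The value of $n(E)$ is given by (CP1) and by Theorem B with $k=1$. Applying this also to $E^{**}$ and using (J2), we get $n(E^{**})=n(E)$. Finally, $n(E^{**})\le n(E^*)\le n(E)$ by (N1). ∎

## 6. Cartan factors: proof of Theorem C

We write $\mathcal L(H,K)$ for the bounded operators between Hilbert spaces. By the classification of Cartan factors [7, 21], those without a unitary tripotent are, up to isometry:

* $\mathcal L(H,K)$ with $\dim H<\dim K$, of rank $\dim H$;
* the skew-symmetric complex matrices of size $2m+1$, of rank $m$;
* the 16-dimensional exceptional factor, of rank $2$.

### 6.1. Proof of part 1

Since $\dim C>1$, the factor $C$ is non-commutative, and $n^{(k)}(C)\le1/2$ by Theorem B. If $C$ has a unitary tripotent, it is a JB\*-algebra, and Lemma 2 gives equality.

It remains to consider $C=\mathcal L(H,K)$ with $\aleph_0\le\dim H<\dim K$. Fix a continuous $k$-homogeneous polynomial $F$ on $C$ and a point $x\in B_C$. Choose a closed subspace $K_0\subseteq K$ with $\dim K_0=\dim H$ that contains the ranges of $x$ and $F(x)$. The subspace $\mathcal L(H,K_0)$ is contractively complemented in $C$ and is isometric to a C\*-algebra. Lemma 2 and (N3) give $\|F(x)\|\le2v(F)$. ∎

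### 6.2. The upper bounds in part 2

Let $e$ be a complete tripotent of $C$. It is not unitary, so the weak\*-closed subtriple $C_1(e)$ contains a non-zero tripotent $b$. Put
$$T=2L(b,e),\qquad T'=2L(e,b),\qquad h=\{b,b,e\}\in C_2(e).$$
Since $C_0(e)=0$, the Peirce rules give
$$Te=b,\qquad T^2=T'^2=0,\qquad\{b,e,b\}=\{e,b,h\}=0.$$

*Step 1: $v(T)\le1/2$.* Applying (2) in both orders gives
$$[T,L(b,b)]=-2L(b,h),\qquad[L(b,b),T]=T-2L(b,h).$$
Hence $L(b,h)=T/4$ and $[T,L(b,b)]=-T/2$. Again by (2),
$$[T,T']=2L(b,b)-4L(e,h),\qquad[T,L(e,h)]=L(b,h)=T/4.$$
It follows that $-2TT'T=[T,[T,T']]=-2T$, that is, $TT'T=T$.

For $\zeta\in\mathbb T$, the operator
$$A=\zeta T+\bar\zeta T'=L(e+\zeta b,e+\zeta b)-L(e-\zeta b,e-\zeta b)$$
is hermitian. The relations above show that $A^2=TT'+T'T$ is idempotent. So the spectrum of $A$ lies in $\{-1,0,1\}$, and $v(A)\le1$ by (N4).

For $(x,\varphi)\in\Pi(C)$, the sesquilinear form $(y,z)\mapsto\varphi\{y,z,x\}$ is hermitian, because every $L(y,y)$ is. Thus $\varphi(Ax)=2\operatorname{Re}\,\zeta\varphi(Tx)$. Varying $\zeta$ gives $v(T)\le1/2$.

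*Step 2: for $(x,\varphi)\in\Pi(C)$ we have $|\varphi(Tx)|\le6\|x-e\|$.* We use the standard identity $\varphi\{x,x,y\}=\varphi(y)$. To see it, let $q\in C^{**}$ be the support tripotent of $\varphi$. Then $\varphi=\varphi\circ P_2(q)$ and $x=q+P_0(q)x$ (see [10, 1]), and the identity follows from the Peirce rules and orthogonality.

Put $\gamma=\varphi\{b,e,x\}$ and $\varepsilon=\|x-e\|$. Then
$$|\gamma-\tfrac12\varphi(b)|=|\varphi\{b,e,x-e\}|\le\varepsilon,\qquad|\gamma-\varphi(b)|=|\varphi\{b,e-x,x\}|\le\varepsilon .$$
Eliminating $\varphi(b)$ gives $|\gamma|\le3\varepsilon$, and $\varphi(Tx)=2\gamma$.

*Step 3: the polynomial.* The factor $C$ carries an inner product whose norm $|\cdot|_2$ satisfies
$$\|x\|\le|x|_2\le\sqrt m\,\|x\|,\qquad|e|_2^2=m.$$
Here $|x|_2^2$ is the sum of the squares of the $m$ singular values of $x$ in the triple. For the three families it is, respectively, $\operatorname{tr}(x^*x)$, $\frac12\operatorname{tr}(x^*x)$, and the generic trace form [21].

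Let $\tau(x)=\langle x,e\rangle/m$. Then $\|\tau\|=\tau(e)=1$, and
$$\|x-e\|^2\le|x-e|_2^2\le2m(1-\operatorname{Re}\tau(x))\qquad(x\in B_C).$$
Define $F(x)=\tau(x)^{k-1}Tx$. Since $F(e)=b$, we have $\|F\|\ge1$.

To estimate $|\varphi(F(x))|$ for $(x,\varphi)\in\Pi(C)$, we may replace the pair by $(\zeta x,\bar\zeta\varphi)$ with $\zeta\in\mathbb T$, and so assume that $\tau(x)=\sigma\in[0,1]$. Steps 1 and 2 then give
$$v(F)^2\le\max_{0\le\sigma\le1}\ \sigma^{2k-2}\min\{\tfrac14,\ 72m(1-\sigma)\}.$$
For $k\ge2$, this maximum is strictly less than $1/4$. It is also at most $72m/k$, because $\sigma^{k-1}(1-\sigma)\le1/k$. Therefore $v(F)<1/2$ and
$$(k+m)\,v(F)^2\le72m+m/4\le81m.$$
This proves both upper bounds. ∎

### 6.3. The lower bound in part 2

For the exceptional factor, $m=2$, and the bound follows from Corollary 5 and (1).

For the other two families, let $F$ be a continuous $k$-homogeneous polynomial on $C$. Write $v=v(F)$ and $c=c_{k/m}\le1$. By Lemmas 1 and 2,
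$$\|F\|\le2v+\sup_e\|P_1(e)F(e)\|,\tag{10}$$
where $e$ runs over the complete tripotents.

*Rectangular factors.* Let $C=\mathcal L(\mathbb C^m,K)$ with $\dim K>m$. The complete tripotents are the isometries $e$, and $P_1(e)y=(I-ee^*)y$.

If $x$ is an isometry and $\xi$ is a unit vector, then $x$ and the functional $y\mapsto\langle y\xi,x\xi\rangle$ form a pair in $\Pi(C)$. Hence the matrix $x^*F(x)$ has Hilbert space numerical radius at most $v$, and so
$$\|x^*F(x)\|\le2v.\tag{11}$$

Fix an isometry $e$, a unit vector $\xi_1\in\mathbb C^m$, and a unit vector $\eta$ orthogonal to the range of $e$. Extend $\xi_1$ to an orthonormal basis $\xi_1,\dots,\xi_m$. For $z\in\mathbb C^m$, define $a_z\in C$ by $a_z\xi_i=z_ie\xi_i$. Then
$$p(z)=\langle F(a_z)\xi_1,\eta\rangle$$
is a $k$-homogeneous polynomial in $z$.

Let $0<r<1$ and $\lambda=\sqrt{1-r^2}$. Suppose that $|z_j|=r$ for one index $j$ and that $|z_i|=1$ for $i\ne j$. For $\zeta\in\mathbb T$, the operator $x_\zeta=a_z+\zeta\lambda\langle\cdot,\xi_j\rangle\eta$ is an isometry. By (11), the expression
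$$\zeta\,\langle F(x_\zeta)\xi_1,x_\zeta\xi_j\rangle=\zeta\bar z_j\langle F(x_\zeta)\xi_1,e\xi_j\rangle+\lambda\langle F(x_\zeta)\xi_1,\eta\rangle$$
has modulus at most $2v$ on $\mathbb T$. The right side is a polynomial in $\zeta$ with constant term $\lambda p(z)$. Hence $|p(z)|\le2v/\lambda$ on each of the $m$ tori just described.

By Hadamard's convexity theorem, if $p\ne0$, then
$$(\rho_1,\dots,\rho_m)\longmapsto\log\max\{|p(z)|:\ |z_i|=\exp\rho_i\text{ for all }i\}$$
is convex on $\mathbb R^m$. So the same bound holds on the torus $|z_1|=\dots=|z_m|=r^{1/m}$. By homogeneity,
$$r^{k/m}\sqrt{1-r^2}\ |\langle F(e)\xi_1,\eta\rangle|\le2v .$$
Taking the supremum over $r$, $\xi_1$ and $\eta$ gives $\|P_1(e)F(e)\|\le2v/c$. By (10),
$$\|F\|\le4v/c.\tag{12}$$

*Skew-symmetric factors.* For unitary matrices $U$, the maps $x\mapsto UxU^{\mathsf T}$ are surjective isometries of $C$. Conjugating $F$ by them preserves $v$. Let $e$ be a complete tripotent. By the normal form of skew-symmetric matrices under unitary congruence, we may assume that
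$$e=\begin{pmatrix}0&-I_m&0\\ I_m&0&0\\0&0&0\end{pmatrix}.$$
Then $P_1(e)$ retains only the last row and the last column.

The matrices $U_0\oplus1$, with $U_0$ in the compact symplectic group, fix $e$. That group acts transitively on the unit sphere of $\mathbb C^{2m}$. We may therefore also assume that the last row of $F(e)$ is a multiple of the first basis vector. Then
$$\|P_1(e)F(e)\|=|F(e)_{2m+1,1}|.$$

Now use blocks of sizes $m$ and $m+1$. Deleting the two diagonal blocks is a contractive projection $R$ of $C$ onto
$$Y=\left\{\begin{pmatrix}0&-y^{\mathsf T}\\ y&0\end{pmatrix}:\ y\in\mathcal L(\mathbb C^m,\mathbb C^{m+1})\right\},$$
which is isometric to $\mathcal L(\mathbb C^m,\mathbb C^{m+1})$. The space $Y$ contains $e$, and $R$ preserves the $(2m+1,1)$ entry. By (12) and (N3),
$$\|P_1(e)F(e)\|\le\|R\circ F|_Y\|\le4v/c .$$
Hence $\|F\|\le6v/c$ by (10).

For both families, (1) now gives
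$$n^{(k)}(C)\ge\frac{c_{k/m}}6\ge\frac1{6\sqrt3}\sqrt{\frac m{k+m}}\ge\frac1{11}\sqrt{\frac m{k+m}} .$$
This completes the proof of Theorem C. ∎
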